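\documentclass[oneside,11pt]{amsart}
\usepackage{amssymb}
\usepackage[marginratio=1:1, hmargin=1.4in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\Gk}{G_{<\kappa}}
\newcommand{\Cantor}{{}^{\kappa}2}
\newcommand{\Baire}{{}^{\kappa}\kappa}
\newcommand{\Bin}{{}^{<\kappa}2}
\newcommand{\Seq}{{}^{<\kappa}\kappa}

\title[The Kuratowski theorem for generalized Choquet spaces]{A short proof of the Kuratowski theorem for generalized Choquet spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Let $\kappa$ be an uncountable cardinal with $\kappa^{<\kappa}=\kappa$. We give a short proof of the theorem of Coskey and Schlicht that strong $\kappa$-Choquet spaces of weight $\leq\kappa$ and size $>\kappa$ are $\kappa$-Borel isomorphic to one another, provided that they are $\kappa$-perfect or that closed subsets of $\Baire$ have the perfect set property. We code the space into $\Cantor$ without reference to the game, and then use the winning strategy in a single greedy recursion to compute the range of the coding. The same recursion yields their theorems on continuous images of $\Baire$ and on winning tactics.
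\end{abstract}

\maketitle

\section{Introduction}

Kuratowski's theorem says that there is just one uncountable Polish space up to Borel isomorphism \cite[Theorem~15.6]{kechris}. To formulate it at an uncountable cardinal $\kappa$, one needs a substitute for complete metrizability. Coskey and Schlicht \cite{cs} proposed the existence of a winning strategy for player~II in a strong Choquet game of length $\kappa$. They proved that any two spaces of weight $\leq\kappa$ and size $>\kappa$ with such a strategy are $\kappa$-Borel isomorphic, assuming either that the spaces are $\kappa$-perfect or that every subtree of $\Seq$ with more than $\kappa$ branches has a perfect binary subtree.

Their proof uses the strategy to build two maps into the space $X$. One comes from a Cantor scheme. The other comes from a tree of covers by moves in the game, together with a second system of sets which disjointifies these covers. Each map must be shown to be well defined, continuous and injective, and for the second map injectivity needs an argument about limits of the points played. A later route is provided by Agostini, Motto Ros and Schlicht \cite{ams}, who show that the $\kappa$-additive strong $\kappa$-Choquet spaces are, up to homeomorphism, the bodies of $\mathord<\kappa$-closed pruned trees. On that route one first transfers the strategy to a finer $\kappa$-additive topology, and then refines covers by player~II's replies to a tree of clopen partitions.

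In this article the map is chosen first. We code each point of $X$ by the list of closed $G_\delta$ sets containing it. This is a Borel embedding $e\colon X\to\Cantor$ whether or not there is a winning strategy, so only its range remains to be found. The key observation is that, since $\kappa$ is uncountable, player~I can steer the game so that the intersection of the moves is \emph{exactly} a set of the form $e^{-1}(N_t)$. We therefore go up the binary tree and mark a node $t$ whenever the play attached to the earlier marked nodes can be continued in this way. The range of $e$ consists of the branches with unboundedly many marks. No covers are chosen or disjointified, no strategy is transferred to another game, and the Cantor set is found among the marked nodes without playing again.

The results are those of \cite{cs}, and the $\mathord<\kappa$-closure of the tree in Corollary~\ref{cor:tree} follows from \cite{ams}. Our contribution is the proof, specifically Lemma~\ref{lem:exact} and its use in Theorem~\ref{thm:marks}. Several ingredients are borrowed. The coding is the standard embedding of a regular $\kappa$-additive space into $\Cantor$ (see \cite{sikorski} and \cite[\S2]{ams}), applied to the topology generated by small intersections of open sets. Having player~I repeat one point for many rounds is a device from \cite[Proposition~4.3]{cs}. Attaching partial plays to the nodes of a tree is familiar from the study of strategically closed forcing; see for instance \cite{foreman}. The last step is the usual Cantor--Schr\"oder--Bernstein argument. No result of these papers is needed below.

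In the next section we recall the game and prove two lemmas. In the third section we carry out the marking and deduce the isomorphism theorem. The remaining sections are not needed for that theorem. In the fourth we use the marks to show that $\Baire$ is surjectively universal and to count the spaces, and in the fifth we read off a winning tactic in the dynamic game. Numbered references to \cite{cs} follow the arXiv version.

\section{Generalized Choquet spaces}

In this section we set up the coding and relate it to the game. The following conventions are in force throughout.
\begin{itemize}
\item $\kappa$ is a regular uncountable cardinal and $\kappa^{<\kappa}=\kappa$.
\item Spaces are nonempty, regular and Hausdorff.
\end{itemize}

The spaces $\Cantor$ and $\Baire$ have as a base the sets $N_t$ of extensions of a sequence $t$ of length $<\kappa$. The \emph{$\kappa$-Borel} sets are generated from the open sets by complements and unions of size $\leq\kappa$. A \emph{$\kappa$-Borel isomorphism} is a bijection which preserves them in both directions.

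A \emph{$\Gk$ set} is an intersection of fewer than $\kappa$ open sets. Since $\kappa$ is regular, an intersection of fewer than $\kappa$ such sets is again $\Gk$. A space is \emph{$\kappa$-perfect} if no singleton is $\Gk$, and \emph{$\kappa$-additive} if every $\Gk$ set is open.

\begin{defn}[\cite{cs}; see also {\cite[\S2]{ams}}]
  The \emph{strong $\kappa$-Choquet game} in $X$ has $\kappa$ rounds. In round $\alpha$, player~I chooses a relatively open subset $U_\alpha$ of $\bigcap_{\beta<\alpha}V_\beta$ and a point $x_\alpha\in U_\alpha$. Player~II answers with a relatively open subset $V_\alpha$ of $U_\alpha$ containing $x_\alpha$. Player~II wins if $\bigcap_{\alpha<\lambda}V_\alpha\neq\emptyset$ for each limit $\lambda\leq\kappa$. The space is \emph{strong $\kappa$-Choquet} if II has a winning strategy.
\end{defn}

The first lemma does not involve the game.

\begin{lem}\label{lem:code}
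  If $X$ has weight $\leq\kappa$, then there is a map $e\colon X\to\Cantor$ such that the sets $X_t=e^{-1}(N_t)$, for $t\in\Bin$, satisfy:
  \begin{enumerate}
  \item each $X_t$ is $\Gk$;
  \item if $W$ is $\Gk$ and $x\in W$, then $X_{e(x)\res\alpha}\subseteq W$ for all large enough $\alpha<\kappa$.
  \end{enumerate}
  Moreover $e$ is a $\kappa$-Borel isomorphism of $X$ with $e(X)$.
\end{lem}

\begin{proof}
  Fix a base of size $\leq\kappa$. Since $\kappa^\omega=\kappa$, we may list as $(Z_\alpha)_{\alpha<\kappa}$ the closed sets which are countable intersections of basic open sets. Put $e(x)(\alpha)=1$ if and only if $x\in Z_\alpha$. Both $Z_\alpha$ and its complement are $\Gk$, which gives (a).

  As $\kappa$ is regular, it suffices to check (b) for open $W$. Choose basic neighborhoods $B_n$ of $x$ with $B_0\subseteq W$ and $\overline{B_{n+1}}\subseteq B_n$. Their intersection is some $Z_\beta$, and $X_{e(x)\res\alpha}\subseteq Z_\beta\subseteq W$ for all $\alpha>\beta$.

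  Finally, $e$ is $\kappa$-Borel by (a). It is injective and has a continuous inverse by (b).
\end{proof}

Now let $X$ be strong $\kappa$-Choquet of weight $\leq\kappa$. Fix $e$ as above and a winning strategy $\sigma$ for player~II. We call the sets $X_t$ \emph{cells}. A \emph{position} is a play of fewer than $\kappa$ complete rounds in which II follows $\sigma$. The \emph{outcome} $O(p)$ of a play $p$ is the intersection of the sets played, with $O(\emptyset)=X$. By induction on length, the outcome of a position is $\Gk$.

The union of a chain of positions is either a position or a full run according to $\sigma$, and it is a position if the chain has size $<\kappa$. In both cases its outcome is the intersection of the outcomes along the chain, and this set is nonempty because $\sigma$ is winning.

\begin{lem}\label{lem:exact}
  If $p$ is a position and $x\in O(p)$, then for unboundedly many $\delta<\kappa$ there is a position $q\supseteq p$ with $O(q)=X_{e(x)\res\delta}$.
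\end{lem}

\begin{proof}
  List the basic neighborhoods of $x$ as $(B_\alpha)_{\alpha<\kappa}$, allowing repetitions. Continue $p$ against $\sigma$ by letting I play, in the $\alpha$th new round, the point $x$ and the intersection of $B_\alpha$ with the current outcome. Let $W_\alpha$ be the outcome after $\alpha$ new rounds, and let $C_\alpha=X_{e(x)\res\alpha}$.

  Both $(W_\alpha)_{\alpha<\kappa}$ and $(C_\alpha)_{\alpha<\kappa}$ are decreasing sequences of $\Gk$ sets containing $x$, and both are continuous at limits. Each is eventually inside any given $\Gk$ set containing $x$: the first by the choice of I's moves, and the second by Lemma~\ref{lem:code}(b). So, starting from any $\delta_0$, we can choose $\delta_0<\delta_1<\cdots<\kappa$ with $W_{\delta_{n+1}}\subseteq C_{\delta_n}$ and $C_{\delta_{n+1}}\subseteq W_{\delta_n}$. Then $W_\delta=C_\delta$ for $\delta=\sup_n\delta_n<\kappa$.
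\end{proof}

\section{Borel isomorphisms}

In this section we determine the range of $e$ and prove the isomorphism theorem. The game is used only in the following result.

\begin{thm}\label{thm:marks}
  Let $X$ be strong $\kappa$-Choquet of weight $\leq\kappa$, and let $e$ be as in Lemma~\ref{lem:code}. There is a set $M\subseteq\Bin$ such that:
  \begin{enumerate}
  \item $X_t\neq\emptyset$ for all $t\in M$;
  \item the union of any chain in $M$ of size $<\kappa$ is in $M$, and in particular $\emptyset\in M$;
  \item $z\in e(X)$ if and only if $z\res\alpha\in M$ for unboundedly many $\alpha<\kappa$.
  \end{enumerate}
\end{thm}

\begin{proof}
  By recursion on length we \emph{mark} certain nodes $t\in\Bin$ and give each marked node a position $p_t$. The rule at $t$ is this:
  \begin{quote}
    Let $p_t^-$ be the union of the $p_s$ for marked $s\subsetneq t$. If some position extending $p_t^-$ has outcome $X_t$, then mark $t$ and let $p_t$ be such a position.
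  \end{quote}
  The rule ensures that $p_s\subseteq p_t$ for marked $s\subseteq t$, so each $p_t^-$ is a position. Let $M$ be the set of marked nodes. Then (a) holds because outcomes of positions are nonempty.

  For (b), let $t$ be the union of such a chain $C$, and assume that $t\notin C$. Then $C$ is cofinal among the proper initial segments of $t$. Thus $O(p_t^-)=\bigcap_{s\in C}X_s=X_t$, and $t$ is marked.

  For (c), let $z\in\Cantor$ and let $p$ be the union of the $p_s$ for marked $s\subseteq z$. If these $s$ have unbounded lengths, then the nonempty set $O(p)$ equals $e^{-1}(\{z\})$, so $z\in e(X)$. Suppose instead that they all have length less than some $\gamma<\kappa$, and that $z=e(x)$. Then $p$ is a position, $x\in O(p)$, and $p=p^-_{z\res\delta}$ for every $\delta\geq\gamma$. By Lemma~\ref{lem:exact} one of these nodes $z\res\delta$ is marked, a contradiction.
\end{proof}

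By (c), the set $e(X)$ is an intersection of $\kappa$ open subsets of $\Cantor$. In particular $X$ is standard $\kappa$-Borel, which is \cite[Corollary~3.4]{cs}. We keep the notation $e$ and $M$ from now on. Note that by (a) and (c) every marked node has a marked proper extension.

The next corollary just rewrites $M$ as a subtree of $\Seq$. It is needed for case (b) of the isomorphism theorem but not for case (a). A subtree is \emph{$\mathord<\kappa$-closed} if it is closed under increasing unions of length $<\kappa$, and $[T]$ denotes the set of branches of $T$ of length $\kappa$.

\begin{cor}[cf.\ {\cite[Theorem~3.3]{cs}}]\label{cor:tree}
  The order $(M,\subseteq)$ is isomorphic to a $\mathord<\kappa$-closed subtree $T\subseteq\Seq$ without end nodes, and there is a continuous bijection $f\colon[T]\to X$ with $\kappa$-Borel inverse.
\end{cor}

\begin{proof}
  Since $|M|\leq\kappa$, we may use elements of $M$ in place of ordinals as the entries of sequences. For $t\in M$, list its marked initial segments increasingly as $(t_\xi)_{\xi\leq\eta}$ and put $\pi(t)=(t_{\xi+1})_{\xi<\eta}$. Then $\pi(t)\res\xi=\pi(t_\xi)$, and by Theorem~\ref{thm:marks}(b), $t$ is the union of the entries of $\pi(t)$. So $\pi$ is an isomorphism onto a subtree $T$, which has no end nodes and is $\mathord<\kappa$-closed because $M$ has the corresponding properties.

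  Taking the union of the entries is a bijection between $[T]$ and the set of $z\in\Cantor$ with unboundedly many marked initial segments. This set is $e(X)$, so composing with $e^{-1}$ gives a bijection $f\colon[T]\to X$. It maps $[T]\cap N_{\pi(t)}$ onto $X_t$. Hence $f$ is continuous by Lemma~\ref{lem:code}(b), and $f^{-1}$ is $\kappa$-Borel by Lemma~\ref{lem:code}(a).
\end{proof}

Recall that a nonempty subtree is \emph{perfect} if it is $\mathord<\kappa$-closed and each of its nodes has two incomparable extensions in it.

\begin{thm}[cf.\ {\cite[Corollary~3.7]{cs}}]\label{thm:iso}
  Let $X$ be strong $\kappa$-Choquet of weight $\leq\kappa$. Suppose that either
  \begin{enumerate}
  \item $X$ is $\kappa$-perfect, or
  \item $|X|>\kappa$, and every subtree $T\subseteq\Seq$ with $|[T]|>\kappa$ has a perfect binary subtree.
  \end{enumerate}
  Then $X$ is $\kappa$-Borel isomorphic to $\Cantor$. Hence any two such spaces are $\kappa$-Borel isomorphic.
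\end{thm}

\begin{proof}
  We first find nodes $t_u\in M$, for $u\in\Bin$, such that $u\subsetneq v$ implies $t_u\subsetneq t_v$, and $t_{u^\smallfrown0}$ is incomparable with $t_{u^\smallfrown1}$.

  In case (a), the cell of a marked node $t$ is a nonempty $\Gk$ set, so it contains distinct points $x$ and $y$. Long enough marked initial segments of $e(x)$ and $e(y)$ are incomparable extensions of $t$. So we can choose the $t_u$ recursively, taking unions at limits. In case (b), the tree $T$ of Corollary~\ref{cor:tree} has $|X|>\kappa$ branches. We perform the same recursion in a perfect subtree of $T$ and copy the result to $M$.

  Let $A=e(X)$ and $h(y)=\bigcup_{\alpha<\kappa}t_{y\res\alpha}$ for $y\in\Cantor$. By Theorem~\ref{thm:marks}(c), $h$ maps into $A$. Incomparable $u,v$ have incomparable $t_u,t_v$, so $h$ is a homeomorphism of $\Cantor$ onto the $\kappa$-Borel set
  \[\bigcap_{\alpha<\kappa}\ \bigcup_{u\in{}^\alpha2}N_{t_u}\;.\]
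  Since $A$ is $\kappa$-Borel too, so is $D=\bigcup_{n<\omega}h^n(\Cantor\smallsetminus A)$, and we have $h(D)=D\cap A$. The map which agrees with $h$ on $D$ and with the identity off $D$ is therefore a $\kappa$-Borel isomorphism of $\Cantor$ with $A$. Composing it with $e^{-1}$ completes the proof.
\end{proof}

\section{Continuous images}

In this section we recover two further results of \cite{cs} from the set $M$.

\begin{cor}[cf.\ {\cite[Theorem~3.5]{cs}}]
  If $X$ is strong $\kappa$-Choquet of weight $\leq\kappa$, then there is a continuous surjection $g\colon\Baire\to X$, which is open if $X$ is $\kappa$-additive.
\end{cor}

\begin{proof}
  Define $m_s\in M$ for $s\in\Seq$ as follows. Let $m_\emptyset=\emptyset$, let $(m_{s^\smallfrown\beta})_{\beta<\kappa}$ list all marked proper extensions of $m_s$ with repetitions allowed, and take unions at limits. By Theorem~\ref{thm:marks}(c), we may put $g(b)=e^{-1}(\bigcup_{\alpha<\kappa}m_{b\res\alpha})$.

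  Clearly $g(N_s)\subseteq X_{m_s}$. Conversely, if $x\in X_{m_s}$, then Theorem~\ref{thm:marks}(c) lets us extend $s$ step by step to some $b$ with $m_{b\res\alpha}\subseteq e(x)$ for all $\alpha$. So $g(N_s)=X_{m_s}$. Thus $g$ is onto, it is continuous by Lemma~\ref{lem:code}(b), and it is open when $X$ is $\kappa$-additive by Lemma~\ref{lem:code}(a).
\end{proof}

\begin{cor}[cf.\ {\cite[Corollary~3.6]{cs}}]
  Up to homeomorphism, the number of strong $\kappa$-Choquet spaces of weight $\leq\kappa$ is $2^\kappa$.
\end{cor}

\begin{proof}
  The set $M$ determines $e(X)$. For each basic open $B$, the set $\{t\mid X_t\subseteq B\}$ then determines $e(B)$, by Lemma~\ref{lem:code}(b). So $X$ is described up to homeomorphism by $\kappa$ subsets of $\Bin$, which gives the upper bound.

  For the lower bound, let $K_\alpha$ be the cone over the ordinal space $\omega^\alpha+1$, for $0<\alpha<\kappa$. It is compact and connected. Its apex is the only point whose removal leaves more than two components, and the quotient space of those components is $\omega^\alpha+1$, whose Cantor--Bendixson rank determines $\alpha$. Hence the topological sums $\bigsqcup_{\alpha\in S}K_\alpha$, for nonempty $S\subseteq\kappa\smallsetminus\{0\}$, are pairwise nonhomeomorphic locally compact spaces of weight $\leq\kappa$. In a locally compact space, II wins by always choosing a set whose closure is a compact subset of I's last move. This is possible because the outcomes at limit stages are then compact, so that all of I's moves are locally compact.
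\end{proof}

\section{Dynamic games}

In the \emph{$\kappa$-dynamic} game of \cite[\S4]{cs}, both players may use $\Gk$ sets where they previously used relatively open sets. Outcomes of positions are still $\Gk$, and the moves of player~I in Lemma~\ref{lem:exact} are still legal. Hence Theorem~\ref{thm:marks} and its consequences hold, with the same proofs, when II has a winning strategy in this game. The marked cells then provide a \emph{tactic}, meaning a strategy which looks only at I's latest move.

\begin{cor}[cf.\ {\cite[Theorem~4.5]{cs}}]
  If $X$ has weight $\leq\kappa$ and II has a winning strategy in the $\kappa$-dynamic game in $X$, then II has a winning tactic in that game.
\end{cor}

\begin{proof}
  Answer $(U,x)$ with $X_t$, where $t$ is the shortest marked initial segment of $e(x)$ such that $X_t\subseteq U$. This exists by Lemma~\ref{lem:code}(b) and Theorem~\ref{thm:marks}(c). At any limit stage $\lambda\leq\kappa$, the cells played so far are nested and nonempty, so their nodes form a chain in $M$. By Theorem~\ref{thm:marks}, the union of this chain is either a marked node or an element of $e(X)$. In both cases the cells have a common point.
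\end{proof}

\end{document}
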